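# Mutation is vector addition: a short proof of the Nagao–Terashima–Yamazaki theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagao, Terashima and Yamazaki proved that periodic cluster $y$-variables with product $1$ around each puncture solve the edge-gluing equations and the cusp condition of a mapping torus. We prove both conclusions at once. Write the $y$-variables around a puncture as ratios of consecutive vectors in the plane. A mutation then adds two vectors or splits one into two. This draws the cusp triangles with the required shapes, and every equation becomes a cyclic product of ratios.

## 1. Known results and what is new

The theorem is [NTY, Theorem 4.4]. Its original proof is the most direct one I know in the literature. It follows each edge from the flip that creates it to the flip that removes it, and computes the partial products of shapes along that edge by induction. The inductive step is a case analysis: the edge shares no triangle, one triangle or two triangles with the flipped arc, with subcases for the entry of the exchange matrix. A further argument derives the cusp condition from these partial products.

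There are two related approaches.

- Mizuno [M, §3] extends the correspondence between periodic $y$-variables and edge equations to general mutation sequences, using mutation networks and their Neumann–Zagier matrices. See also [IT].
- One can read the $y$-variables as shear-bend coordinates of equivariant pleated surfaces in $\mathbb H^3$ [BL, §8], [BWY, §3]. This needs the universal cover, a $\mathrm{PSL}_2(\mathbb C)$-representation and the transformation law for cross-ratios. See [GY] for a recent use with layered triangulations.

**What is new** is the proof in §3. It constructs one complex number for each edge of the cusp triangulation, so that every shape parameter is a quotient of two of these numbers. Its only calculation with the mutation rule is the two-line display (4). It has no case analysis on the exchange matrix, no formula to track over the lifetime of an edge, and no separate argument for the cusp. It uses no hyperbolic geometry and quotes no theorem.

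The original proof is already elementary, and the standard form (R) of the mutation rule below would shorten its list of cases too. The main gain here is that one construction makes all the equations hold for the same reason. In §4 the construction also gives, in a few lines, a criterion for trivial holonomy in the time direction, which [NTY] does not compute.

**Credit.** For positive $y$-variables, our numbers are Penner's horocyclic lengths [P]. Their recovery from shear coordinates is described in [S, Proposition 3.5]. The picture of a cusp as a stack of broken lines appears in Guéritaud's work on punctured-torus bundles [G]. Reading shapes from plane cusp triangles is due to Thurston [T], and Zickert [Z] uses the edge vectors of a developed cusp. Here the vectors are built directly from the mutation rule, before any gluing equation is known.

## 2. The statement

The definitions and conventions are those of [NTY].

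### Flips and $y$-variables

Let $\Sigma$ be a closed connected oriented surface with a finite nonempty set of punctures, and let $\varphi$ be a mapping class. Let $\tau_0,\dots,\tau_l=\varphi(\tau_0)$ be ideal triangulations without self-folded triangles, each obtained from the previous one by a flip. Extend the sequence to all $t\in\mathbb Z$ by $\tau_{t+l}=\varphi(\tau_t)$.

Let $B_t(i,j)$ be the number of triangles of $\tau_t$ in which the arc $i$ follows $j$ clockwise, minus the number in which $j$ follows $i$. Suppose the flip at time $t$ replaces the arc $k$ by $k'$, and write $y=y_k(t)$. The mutation rule is
$$
y_{k'}(t+1)=y^{-1},\qquad
y_i(t+1)=y_i(t)\,y^{\max(B_t(k,i),0)}(1+y)^{B_t(i,k)}\quad(i\ne k).
$$

Name the sides of the flipped quadrilateral $a,b,c,d$ counterclockwise, so that $k$ joins the corner $ab$ to the corner $cd$. Then $B_t(i,k)$ counts the occurrences of $i$ among $a,c$, minus those among $b,d$. No arc occurs in both lists, because adjacent sides lie in a common triangle of $\tau_t$ or $\tau_{t+1}$. So the rule reads:

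> **(R)** The new diagonal gets $1/y$. The variables of $a$ and $c$ are multiplied by $1+y$, and those of $b$ and $d$ by $y/(1+y)$. An arc that occurs as two sides receives both factors. Nothing else changes.

For a puncture $m$, let $e_1,\dots,e_n$ be the arcs of $\tau_0$ met in going clockwise around $m$, with multiplicity. Put $y_m=y_{e_1}(0)\cdots y_{e_n}(0)$.

### Tetrahedra

The flip at time $t$ gives a tetrahedron with edges $k,k',a,b,c,d$, placed between $\tau_t$ and $\tau_{t+1}$. As in [NTY], we are in the setting where these tetrahedra, taken modulo the period $l$, ideally triangulate the mapping torus. (There $\varphi$ is pseudo-Anosov; we make no other use of this.) A number $Z=Z(t)\ne0,1$ assigns the shape parameters
$$
Z\ \text{ to } k,k';\qquad \frac1{1-Z}\ \text{ to } a,c;\qquad 1-\frac1Z\ \text{ to } b,d. \tag{1}
$$
These are the complex angles of the plane triangle $(0,1,Z)$ at its three vertices. Here the *complex angle* at $p$ of a cyclically ordered triple $(p,q,r)$ is $(r-p)/(q-p)$.

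### The cusp triangulation

A small clockwise circle around $m$ is cut by $\tau_t$ into a directed cycle $L_t$, called a *vertical line* in [NTY]. Its vertices are ends of arcs, and its edges are corners of triangles.

A flip changes these cycles at the four corners of its quadrilateral. At two corners the changes are
$$
(a\to k\to b)\ \leadsto\ (a\to b),\qquad\qquad (b\to c)\ \leadsto\ (b\to k'\to c). \tag{2}
$$
At the other two they are the same, with $a\leftrightarrow c$ and $b\leftrightarrow d$. Each change sweeps across a triangle, the link of a vertex of the tetrahedron. Draw $L_t$ running upward and time running to the right:

```
      b            c
    / |            | \
   k  |            |  k'
    \ |            | /
      a            b
```

The counterclockwise vertex orders are $(k,a,b)$ and $(k',c,b)$. As $t$ runs over $\mathbb Z$, the triangles at $m$ form an annulus $C_m$, which covers a cusp torus. Each angle in $C_m$ is labelled by its shape parameter (1).

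The equations in question are the following.

- **Edge-gluing equations.** The labels around each vertex of each $C_m$ have product $1$. These labels are exactly the shapes around the corresponding edge of the three-dimensional triangulation.
- **Cusp condition.** Each $L_t$ has holonomy $1$. The *holonomy* of a closed edge path is $\prod_p(-H_p)$, where $p$ runs over its vertices and $H_p$ is the product of the labels at $p$ on the right of the path.

Given the edge equations, using the left side instead inverts the holonomy, so the choice of side does not matter.

**Theorem** (Nagao–Terashima–Yamazaki). *Let the $y_e(0)$ be nonzero complex numbers with $y_m=1$ for every puncture $m$. Suppose that all $y_e(t)$ are defined and that $y_{\varphi(e)}(l)=y_e(0)$ for every arc $e$ of $\tau_0$. Put $Z(t)=-y_k(t)$, where $k$ is the arc flipped at time $t$, and suppose $Z(t)\ne0,1$ for all $t$. Then the $Z(t)$ satisfy the edge-gluing equations and the cusp condition.*

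## 3. Proof

Periodicity gives $Z(t+l)=Z(t)$, so the shapes are defined on the mapping torus. Fix a puncture $m$. We put nonzero complex numbers on the edges of $C_m$ so that, at every vertex of every $L_t$,
$$
\frac{\text{number on the outgoing edge}}{\text{number on the incoming edge}}=y_e(t), \tag{3}
$$
where $e$ is the arc ending at that vertex.

**Time zero.** Number the edges of $L_0$ in order by $1,\ y_{e_1}(0),\ y_{e_1}(0)y_{e_2}(0),\dots$, starting with the edge that enters $e_1$. Since $y_m=1$, condition (3) holds all the way round.

**A flip.** Suppose (3) holds on $L_t$, and let $y=y_k(t)$, so that $y\neq 0,-1$. In the changes (2), add the two numbers or split the one number:
$$
\begin{aligned}
a\xrightarrow{\ u\ }k\xrightarrow{\ yu\ }b\quad&\leadsto\quad a\xrightarrow{\ (1+y)u\ }b,\\[2pt]
b\xrightarrow{\ (1+y)w\ }c\quad&\leadsto\quad b\xrightarrow{\ yw\ }k'\xrightarrow{\ w\ }c.
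\end{aligned} \tag{4}
$$
The left sides define $u$ and $w$, and all other edges keep their numbers.

Read off the effect on the ratio outgoing/incoming. At $k'$ it is $1/y$. At $a$ and $c$ it is multiplied by $1+y$. At $b$, in either line, it is multiplied by $y/(1+y)$. The other two corners are the same with $a\leftrightarrow c$ and $b\leftrightarrow d$.

The four corners occupy disjoint sets of edges, so these replacements do not interfere, even at a single puncture. Each end of each side lies at exactly one corner, and so receives that side's factor once. This is precisely (R), so (3) holds on $L_{t+1}$. Reading (4) from right to left numbers the $L_t$ with $t<0$ in the same way.

**The equations.** Regard the number on a directed edge $\alpha$ as a vector $v(\alpha)\in\mathbb C$, which changes sign when $\alpha$ is reversed. The vectors in (4) are the sides of the plane triangles
$$
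(k,a,b)=(0,-u,yu),\qquad (k',c,b)=(0,w,-yw).
$$
Since $Z=-y$, both are nonzero multiples of $(0,1,Z)$, so their complex angles are the labels (1). Thus, if an angle of $C_m$ runs counterclockwise from the edge $\alpha$ to the edge $\beta$, both directed away from its vertex, then
$$
\text{its label}=v(\beta)/v(\alpha). \tag{5}
$$

Around a vertex these ratios cancel, which is the edge-gluing equation. On the right of $L_t$ at a vertex $p$, they cancel to give $-H_p=v(\text{outgoing})/v(\text{incoming})$. These ratios in turn cancel around the cycle $L_t$, which is the cusp condition. $\blacksquare$

## 4. By-products

Nothing in this section is needed for the theorem.

### Arbitrary $y_m$

The same proof recovers [NTY, Propositions 4.1 and 4.3]: *without the hypothesis $y_m=1$, the edge equations still hold, and every $L_t$ has holonomy $y_m$.*

To see this, unroll the annulus $C_m$. The cycle $L_0$ becomes a line, which can always be numbered according to (3). One turn around $m$ multiplies its numbers by $y_m$. The replacements (4) are local and linear, so one turn multiplies all the numbers by $y_m$. Now apply (5) as before.

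### The time direction

The cusp condition concerns only one generator of each cusp torus. The other is controlled by the sum of the vectors along $L_0$,
$$
W_m=1+y_{e_1}(0)+y_{e_1}(0)y_{e_2}(0)+\dots+y_{e_1}(0)\cdots y_{e_{n-1}}(0).
$$
This is the complex analogue of the length of a horocycle.

**Proposition.** *Under the hypotheses of the theorem, if $W_m\neq0$, then every closed edge path on the cusp torus covered by $C_m$ has holonomy $1$.*

*Proof.* Let $\psi$ generate the deck group of $C_m$ over the torus. It preserves labels and takes $L_0$ to some $L_s$. Since $C_m$ is connected, (5) determines $v$ up to a common factor. Hence $v\circ\psi=\lambda v$ for a constant $\lambda$, which by (5) is the holonomy in the time direction.

Both replacements in (4) preserve the sum of the vectors along $L_t$. Comparing $L_0$ with $L_s$ gives $W_m=\lambda W_m$, so $\lambda=1$. Therefore $v$ descends to the torus, and the ratios (5) cancel along every closed edge path there. $\blacksquare$

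### An example

Take the once-punctured torus bundle of [NTY, §5.1]. The arcs occur around the puncture in the order $3,2,1,3,2,1$, and one flips $2$ and then $1$. The six vectors on each $L_t$ repeat with period three. We list three of them, starting from an end of arc $3$, and write $\omega=e^{2\pi i/3}$.

| $(y_1,y_2,y_3)$ | $L_0$ | $L_1$ | $L_2$ | $W_m$ |
|---|---|---|---|---|
| $(1,\omega^2,\omega)$ | $(1,\omega^2,\omega^2)$ | $(-\omega,-1,-\omega)$ | $(\omega^2,\omega^2,1)$ | $-2\sqrt3\,i$ |
| $(\omega,\omega,\omega)$ | $(1,\omega,\omega^2)$ | $(-\omega^2,-\omega,-1)$ | $(1,\omega,\omega^2)$ | $0$ |

The monodromy takes the first, second and third edges of $L_0$ to the third, first and second edges of $L_2$, counted modulo three. So both rows satisfy the hypotheses of the theorem.

The first row is the geometric solution found in [NTY], and it has $\lambda=1$. The second has shapes $-\omega$ and $-\omega^2$, which are not both in the upper half-plane, and it has $\lambda=\omega^2$. Hence the hypothesis $W_m\ne0$ cannot be dropped from the proposition.
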